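\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\AQ}{\widetilde{\mathcal{Q}}}
\newcommand{\NS}{\mathcal{NS}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Extreme gaps between quantum and almost quantum correlations on multipartite Bell facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare quantum correlations with the almost quantum set and its refinements when each of $n$ parties chooses between two dichotomic measurements. For $n=3$, Vallins, Sainz and Liang found numerically that two {\em facet} Bell inequalities separate the quantum and almost quantum sets, by at most two percent. We prove that with more parties the separation becomes extreme in two senses. First, for every level $\ell$ of the hierarchy of Moroder {\em et al.}, whose first level is the almost quantum set, there are facet inequalities that have no quantum violation and yet reach their algebraic maximum at level $\ell$. Second, the largest ratio between the level-$\ell$ value and the quantum value of a facet inequality is $\exp[\Theta(n/\ell^2)]$, for all $\ell$ up to a constant times $\sqrt n$. The almost quantum value can therefore be exponentially too large, and a level of order $\sqrt n$ is necessary and sufficient to obtain quantum values within a constant factor. We also show that almost quantum correlations come arbitrarily close to the algebraic maximum on the first family of facets even when their moment matrix has positive partial transposition across every bipartition.
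\end{abstract}

\maketitle

Quantum theory predicts correlations that no local model reproduces~\cite{bell}, but it does not allow every correlation that respects the no-signalling condition~\cite{PR}. Attempts to explain this limitation have to contend with the {\em almost quantum} set $\AQ$~\cite{aq}. This set is strictly larger than the quantum set $\Q$, and it obeys many of the principles proposed for singling out the latter, including local orthogonality~\cite{LO}. It is also the first member of the hierarchy $\AQ_1\supseteq\AQ_2\supseteq\dots$ of Moroder {\em et al.}~\cite{moroder}, a variant of the Navascu\'es-Pironio-Ac\'in (NPA) hierarchy~\cite{npa} that is routinely used to bound Bell violations. One would like to know how far these sets lie from $\Q$, and in particular how much of the difference is seen by the facets of the local polytope $\Loc$.

For two parties with two dichotomic measurements each, the facets see none of it. No finite NPA level is exact in that scenario, as Chaturvedi~\cite{chaturvedi} and Pakhunov~\cite{pakhunov} recently proved, but the inequalities that show this are not facets. Unbounded separations are known when the number of settings grows. Gazi {\em et al.}~\cite{gazi} obtained one for $\AQ$ in a zero-error communication task, which led to violations of information causality by $\AQ$~\cite{dasbhowmik} and by every finite NPA level~\cite{CP}. These results concern communication protocols and witnesses valid on a face of the no-signalling polytope $\NS$, rather than facets of $\Loc$.

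The closest earlier work is that of Vallins, Sainz and Liang~\cite{VSL}, who kept two dichotomic measurements and added a third party (see also Ref.~\cite{LXC}). Among the 46 classes of facets listed by \'Sliwa~\cite{sliwa}, they found numerically two whose almost quantum value exceeds the quantum one, by about $2\%$ and $0.06\%$. Both already have a quantum violation. Facets with no quantum violation also exist, such as the tripartite guess your neighbour's input (GYNI) inequality~\cite{gyni} and its relatives built from unextendible product bases~\cite{upb}. Those are local orthogonality inequalities, so $\AQ$ satisfies them too. For two parties, by contrast, Ramanathan~\cite{ramanathan} showed that $\AQ$ violates every nontrivial facet.

In this work we determine how large the discrepancy on facets becomes when only the number of parties grows. After fixing notation in Sec.~\ref{Sec:Scenario}, we construct in Sec.~\ref{Sec:Local} facets on which quantum correlations do no better than local ones, while $\AQ_\ell$ does as well as $\NS$. In Sec.~\ref{Sec:Gap} we show that the largest ratio between the two values is exponential in $n/\ell^2$. In Sec.~\ref{Sec:PPT} we turn to the refinement of $\AQ$ by positive partial transposition (PPT), and we close in Sec.~\ref{Sec:Conclusion} with some open questions. All proofs are analytic, and the longer ones are given in the Appendices.

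\section{The simplest multipartite Bell scenarios}
\label{Sec:Scenario}

Party $i\in[n]=\{1,\dots,n\}$ has two observables $A^{(i)}_0,A^{(i)}_1$ with outcomes $\pm1$. Products of observables are called {\em words}. They form a group, with the rules that each observable squares to $\openone$ and that observables of different parties commute. Let $W_\ell$ be the set of words with at most $\ell$ letters from each party. A no-signalling correlation $\vec p$ is specified by its correlators $E(w)$, $w\in W_1$, where $E(\openone)=1$. The {\em full} correlators are those of the words $A_x=\prod_iA^{(i)}_{x_i}$, $x\in\{0,1\}^n$.

The local set $\Loc$ is the convex hull of the deterministic strategies, which assign a sign to each observable. A valid inequality defines a facet of $\Loc$ exactly when the expressions $\sum_{w\in W_1}I'_wE(w)$ that vanish on all the deterministic strategies saturating it form a one-dimensional space.

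The quantum set $\Q$ consists of the correlators $E(w)=\bra\psi w\ket\psi$ obtained by realising the observables on a Hilbert space. To maximise a linear expression over $\Q$, it suffices to give each party one qubit~\cite{masanes}.

A correlation belongs to $\AQ_\ell$ if $E$ extends to a function $L$ on $W_{2\ell}$ whose moment matrix is positive semidefinite:
\begin{equation}\label{Eq:chi}
\chi_\ell=\big[L(g^\dagger h)\big]_{g,h\in W_\ell}\succeq0 .
\end{equation}
This is the definition of Refs.~\cite{moroder,VSL}, written with observables in place of projectors, and $\AQ=\AQ_1$. The product of two level-$\ell$ correlations on disjoint sets of parties is again of level $\ell$, as one sees by tensoring the moment matrices. For a Bell expression $I=\sum_wI_wE(w)$ and a set $\mathcal S$ of correlations, we write $\beta_{\mathcal S}(I)=\max_{\vec p\in\mathcal S}|I(\vec p)|$.

\section{The almost quantum set and the multipartite local polytope}
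\label{Sec:Local}

Table~\ref{Tab} recalls some of the tripartite values of Ref.~\cite{VSL}. In each case the almost quantum value is equal or close to the quantum one. Could the whole interval between the local and the no-signalling value instead lie between $\Q$ and $\AQ$? It can, and no fixed refinement of $\AQ$ prevents this.

\begin{result}\label{Res:1}
For every $\ell\ge1$ and all sufficiently large $n$, there are $k=\Theta(n)$ distinct words $w_j\in W_1$ and signs $\sigma_j$ such that
\begin{equation}\label{Eq:facet}
\sum_{j=1}^k\sigma_jE(w_j)\stackrel{\Loc,\Q}{\le}k-2
\end{equation}
defines a facet of $\Loc$ and holds for every quantum correlation, while some $\vec p\in\AQ_\ell$ attains the algebraic maximum $k$.
\end{result}

Since $\AQ$ satisfies local orthogonality, that principle cannot explain why these facets have no quantum violation.

\begin{table}
\begin{tabular}{|l|c|c|c|c|}
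\hline
Facet & $\Loc$ & $\Q$ & $\AQ$ & $\NS$\\
\hline
Mermin & 2 & 4 & 4 & 4\\
GYNI & 4 & 4 & 4 & 20/3\\
\'Sliwa 23 & 4 & 4.6847 & 4.7754 & 8\\
\'Sliwa 41 & 7 & 10.3677 & 10.3735 & 15\\
\hline
Eq.~\eqref{Eq:facet} & $k-2$ & $k-2$ & $k$ & $k$\\
\hline
\end{tabular}
\caption{Maximal values of facet Bell expressions with two dichotomic measurements per party. The first four rows are quoted from Ref.~\cite{VSL}.}\label{Tab}
\end{table}

The construction starts from a paradox on a fixed number $n_0$ of {\em core} parties. In Appendix~\ref{App:Torus} we find words $C_1,\dots,C_R$ of the form $A_x$, among which every core party uses both settings, and signs $\gamma_\alpha$, such that
\begin{equation}\label{Eq:core}
C_1C_2\cdots C_R=\openone,\qquad\gamma_1\gamma_2\cdots\gamma_R=-1,
\end{equation}
and yet some level-$\ell$ correlation has $E(C_\alpha)=\gamma_\alpha$ for all $\alpha$. We repeat each $C_\alpha$ many times and let the other $m=n-n_0$ parties attach a random {\em tag} to each copy.

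Choose an odd $M$ such that $k=RM$ satisfies $3\cdot5^8\le m/k\le6\cdot5^8$, and split $[k]$ into groups $G_1,\dots,G_R$ of size $M$. Draw a matrix $\epsilon\in\{0,\pm1\}^{k\times m}$ uniformly among those in which each column has an even number of entries $+1$ and an even number of entries $-1$. Tag party $i$ contributes $\openone$, $A_0^{(i)}$ or $A_1^{(i)}$ to the tag $T_j$ according to whether $\epsilon_{ji}$ is $0$, $+1$ or $-1$. We set
\begin{equation}
w_j=C_\alpha T_j,\qquad\sigma_j=\gamma_\alpha\qquad(j\in G_\alpha).
\end{equation}
If the core parties use the correlation above and the tag parties always answer $+1$, the left-hand side of Eq.~\eqref{Eq:facet} equals $k$.

We next prove the facet property. Deterministic strategies are the characters of the abelian group obtained by letting all observables commute. In this group each party carries one of $\openone,A_0,A_1,A_0A_1$, and $W_1$ consists of the elements in which no party carries $A_0A_1$. For $J\subseteq[k]$, let $w_J=\prod_{j\in J}w_j$ in this group, and let $\sigma_J=\prod_{j\in J}\sigma_j$. By construction $w_{[k]}=\openone$ and $\sigma_{[k]}=-1$. Every deterministic strategy thus makes an odd number of terms of Eq.~\eqref{Eq:facet} negative, which gives the local bound.\footnote{Inequalities of this parity type are familiar from the cycle polytopes of binary matroids~\cite{BG}.}

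As $w_J=w_{J^c}$, we identify $J$ with its complement and speak of a {\em class}. A {\em ball} consists of a centre $J$ and the $k$ classes $J\triangle\{j\}$. For $k\ge5$, two different balls share at most two classes. In Appendix~\ref{App:Tags} we show that, with probability tending to one,
\begin{itemize}
\item[(P1)] for any four distinct classes that do not lie in one ball, there is a party at which the four words $w_J$ are all different.
\end{itemize}
Any two classes belong to such a quadruple, so distinct classes give distinct words. Now fix a group element $v$ and let $\mathcal J_v$ be the family of classes with $vw_J\in W_1$. It contains no quadruple as in (P1), because one of the four products $vw_J$ would carry $A_0A_1$. Since three classes lie in at most one ball,
\begin{equation}\label{Eq:families}
|\mathcal J_v|\le3\quad\text{or}\quad\mathcal J_v\text{ lies in a ball}.
\end{equation}

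A deterministic strategy saturates Eq.~\eqref{Eq:facet} when exactly one term $j$ is negative. This means that it assigns to $w_J$ the value $\sigma_Js_J(j)$, where $s_J(j)=-1$ for $j\in J$ and $s_J(j)=1$ otherwise. For each $j$ this assignment is a character of the subgroup $\{w_J\}$, so such strategies exist. Suppose that $\sum_wI'_wE(w)$ vanishes on all of them. Multiply it by the value of $v$ and average over the saturating strategies with a given $j$. Only the coset of $v$ survives, and we obtain
\begin{equation}\label{Eq:relation}
\sum_{J\in\mathcal J_v}I'_{vw_J}\,\sigma_J\,s_J(j)=0\qquad\text{for all }j .
\end{equation}

Up to three sign vectors, no two of them proportional, are linearly independent. The $k+1$ sign vectors of a ball obey just one relation, $\sum_js_{J\triangle\{j\}}=(k-2)s_J$, and it involves all of them. By Eq.~\eqref{Eq:families}, the system~\eqref{Eq:relation} therefore has a nonzero solution only if $\mathcal J_v$ is an entire ball, and the solution is then unique up to scale. In that case we may choose $v$ within its coset so that the centre is $\emptyset$, that is, $v,vw_1,\dots,vw_k\in W_1$. Every party uses both settings among the $w_j$ [for the tag parties see (P2) in Appendix~\ref{App:Tags}], and this forces $v=\openone$. The expressions $I'$ hence form a one-dimensional space, and Eq.~\eqref{Eq:facet} defines a facet.

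The quantum bound is proved in Appendix~\ref{App:Quantum}, in two steps. A quantum value above $k-2$ would force the tags to nearly commute on the state, and for random tags this happens only if the measurements of the tag parties are close to classical ones. We then show that a small departure from classical measurements always costs more than it gains.

\section{The size of the gap along the hierarchy}
\label{Sec:Gap}

On the facets above, the two values differ by a factor of only $k/(k-2)$. We now ask how large this factor can be. Let $v_\ell=\cos[\pi/(2\ell+2)]$.

\begin{result}\label{Res:2}
For every $n$-partite Bell expression $I$ and every $\ell\ge1$,
\begin{equation}\label{Eq:upper}
\beta_{\AQ_\ell}(I)\le v_\ell^{-n}\beta_\Q(I)\le4^{n/(\ell+1)^2}\beta_\Q(I).
\end{equation}
Conversely, there are absolute constants $c,C>0$ such that whenever $n\ge C\ell^2$, some facet $I\le1$ of $\Loc$, involving only full correlators, satisfies
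\begin{equation}\label{Eq:lower}
\beta_\Q(I)\le C\sqrt{n\ln n},\quad\beta_{\AQ_\ell}(I)\ge e^{cn/\ell^2}\beta_\Q(I).
\end{equation}
\end{result}

For $\ell=1$ these facets have a polynomially bounded quantum violation and an exponentially large almost quantum violation. Moreover, for any fixed factor larger than one, the lowest level that gives the quantum value of every facet within that factor is $\Theta(\sqrt n)$.

The upper bound adapts the kernel method used for trigonometric polynomials, for instance by Bach and Rudi~\cite{BR}. Arrange the words of one party on a line,
\begin{equation*}
\dots,\ A_1A_0,\ A_1,\ \openone,\ A_0,\ A_0A_1,\ \dots,
\end{equation*}
with $\openone$ at position zero. Right multiplication by $A_0$ and by $A_1$ leads to the two neighbours of a word. Give position $t$ the weight
\begin{equation}\label{Eq:weights}
f_t=\frac1{\sqrt{\ell+1}}\cos\frac{\pi t}{2\ell+2}\qquad(|t|\le\ell),
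\end{equation}
and weight zero if $|t|>\ell$. Then $\sum_tf_t^2=1$ and $\sum_tf_tf_{t+1}=v_\ell$. For an $n$-partite word $u$, let $f(u)$ be the product of the local weights, and put $\kappa(g)=\sum_uf(u)f(ug)$. This function vanishes outside $W_{2\ell}$. By the symmetry between $A_0$ and $A_1$, it equals $v_\ell^d$ on a word of $W_1$ that involves $d$ parties.

If $L$ obeys Eq.~\eqref{Eq:chi}, then $L'=\kappa L$ is defined on all words, and
\begin{equation*}
L'(g^\dagger h)=\sum_uf(ug)f(uh)\,L\big((ug)^\dagger uh\big).
\end{equation*}
Each summand is a positive semidefinite kernel in $(g,h)$. The Gelfand-Naimark-Segal construction thus gives $L'$ a quantum realisation. In other words, local white noise of visibility $v_\ell$ at every party maps $\AQ_\ell$ into $\Q$. The noise at one party is undone by combining the identity and the flip of that party's outcomes with the weights $(1\pm v_\ell^{-1})/2$. Both operations preserve $\Q$, and the absolute values of the weights add up to $v_\ell^{-1}$. This proves the first inequality of Eq.~\eqref{Eq:upper}. The second holds because $-t^{-2}\ln\cos t$ increases on $(0,\pi/4]$.

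The lower bound is proved in Appendix~\ref{App:Lower}. It rests on the fact that $\AQ_\ell$ can give arbitrary signs to $ne^{\Omega(n/\ell^2)}$ randomly chosen full correlators, whereas a quantum strategy has only $n+1$ angles to adjust. We turn this into a gap for a Bell expression, and then round that expression to a facet at the cost of $O(\ln n)$ parties.

\section{Refinements by partial transposition}
\label{Sec:PPT}

Vallins, Sainz and Liang also considered the subset $\AQ_1^{T_{all}}$ of $\AQ$ in which $\chi_1$ is PPT across all bipartitions. They viewed it as the weakest of their biseparable almost quantum resources. In their tripartite data it never exceeds the quantum value. With more parties it can.

\begin{result}\label{Res:3}
On the facets constructed in Sec.~\ref{Sec:Local}, some $\vec p\in\AQ_1^{T_{all}}$ attains the value
\begin{equation*}
k\cos\frac{3\pi}{k+4}>k-\frac{45}k .
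\end{equation*}
\end{result}

To prove this, let $\vartheta_0=0$, $\vartheta_k=\pi$, and $\vartheta_d=\pi(d+2)/(k+4)$ for $0<d<k$. Define $L$ on the abelian group of Sec.~\ref{Sec:Local} by
\begin{equation*}
L(w_J)=\sigma_J\cos\vartheta_{|J|},
\end{equation*}
and by zero on all other elements. This is consistent because $\vartheta_{k-d}=\pi-\vartheta_d$, and it gives the stated value. Since $L$ ignores the order of the observables, $\chi_1$ is invariant under every partial transposition. It remains to check that $\chi_1\succeq0$.

The matrix has one block for each coset of $\{w_J\}$. Up to conjugation by signs, the block has the entries $\cos\vartheta_{|J\triangle J'|}$ with $J,J'\in\mathcal J_v$. By Eq.~\eqref{Eq:families}, we need only consider three classes and a ball. The sequence $\vartheta_d$ is increasing and subadditive, so the angles between three classes obey the triangle inequalities. Replacing one set by its complement shows that their sum is at most $2\pi$. They are therefore the sides of a spherical triangle, and the block is a Gram matrix. For a ball, the Schur complement of the central entry is
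\begin{equation*}
(1-\cos\vartheta_2)\openone+(\cos\vartheta_2-\cos^2\vartheta_1)\,\mathbb J,
\end{equation*}
where $\mathbb J$ is the all-ones matrix. The second coefficient is $\pi^2/(k+4)^2+O(k^{-4})$, which is positive for large $k$. This completes the proof.

\section{Conclusions}
\label{Sec:Conclusion}

We have shown that the closeness of the quantum and almost quantum values on tripartite facets does not persist for many parties, even with two dichotomic measurements each. There are facets that quantum theory respects and that a prescribed level of the hierarchy violates up to the algebraic maximum. There are others on which level $\ell$ overestimates the quantum value by a factor $\exp[\Theta(n/\ell^2)]$, and this order of the exponent cannot be exceeded. The first kind of separation survives, for the almost quantum set, the imposition of all PPT constraints.

Our constructions are probabilistic and their constants are large, so they do not supply a small explicit example. The data of Ref.~\cite{VSL} indicate that at least four parties are needed for a facet that is violated by $\AQ$ but not by $\Q$, and it would be interesting to find the minimum. The optimal constant in the exponent of Result~\ref{Res:2} also remains open. Finally, one may ask which physical principle accounts for the quantum bound in Eq.~\eqref{Eq:facet}.

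\appendix

\section{Postquantum correlations from the torus}
\label{App:Torus}

Let $z$ range over the torus $\mathbb T^n=\{z:|z_i|=1\}$, and write $z^v=\prod_iz_i^{v_i}$. A {\em pseudo-expectation of degree $d$} is a linear functional $\pE$ on the Laurent polynomials with exponents in $[-2d,2d]^n$, such that $\pE1=1$ and $\pE|q|^2\ge0$ whenever $q$ has exponents in $[-d,d]^n$.

\begin{lemma}\label{Lem:GHZ}
If $\pE$ has degree $\ell$ and $|\lambda|=1$, some $\vec p\in\AQ_\ell$ has $E(A_x)=\mathrm{Re}(\lambda\,\pE z^x)$ for all $x$.
\end{lemma}

\begin{proof}
Put $A^{(i)}_{x_i}(z)=z_i^{x_i}\ket0\bra1+z_i^{-x_i}\ket1\bra0$ and $\ket\psi=(\ket{0\cdots0}+\lambda\ket{1\cdots1})/\sqrt2$. Let $L(g)=\pE\bra\psi g(z)\ket\psi$, which has the stated correlators. For $g\in W_\ell$, the components of $g(z)\ket\psi$ have exponents in $[-\ell,\ell]^n$. Hence $\pE\|\sum_gc_g\,g(z)\ket\psi\|^2\ge0$, which is Eq.~\eqref{Eq:chi}.
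\end{proof}

The next lemma uses the method of Grigoriev~\cite{grigoriev} and Schoenebeck~\cite{schoenebeck}: one assigns the moments forced by short derivations and sets the others to zero. Bene Watts {\em et al.}~\cite{BHKN} applied this method to entangled XOR games. Here a derivation is limited by the degree in each variable.

\begin{lemma}\label{Lem:free}
There is a constant $y_0$ with the following property. Let $y=n/\ell^2\ge y_0$ and $N=\lceil ne^{c_1y}\rceil$, where $c_1=2^{-14}$. Then there are $x_1,\dots,x_N\in\{0,1\}^n$, taking both values in every coordinate, and for each $\zeta\in\mathbb T^N$ a pseudo-expectation $\pE_\zeta$ of degree $2\ell$, such that:
\begin{itemize}
\item[(i)] $\pE_\zeta z^{v+x_u}=\zeta_u\pE_\zeta z^v$ whenever both sides are defined;
\item[(ii)] for $v\ne0$, $\pE_\zeta z^v$ averages to zero over uniform $\zeta$;
\item[(iii)] $\sum_v|\pE_\zeta z^v|\le e^n$.
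\end{itemize}
\end{lemma}

\begin{proof}
Draw the $x_u$ uniformly and independently. Let $K=256\ell^2$, $\Lambda=[-4\ell,4\ell]^n$, and $x(a)=\sum_ua_ux_u$ for $a\in\mathbb Z^N$. If $\|a\|_1>K$, then $\|a\|_2>16\ell$. A coordinate of $x(a)$ is a constant plus $S/2$, where $S=\sum_u\pm a_u$ has random signs. Since $\Ex S^4\le3(\Ex S^2)^2$, the Paley-Zygmund inequality gives $|S|\ge\|a\|_2/2$ with probability at least $3/16$. By symmetry of $S$, the coordinate exceeds $4\ell$ in modulus with probability at least $3/32$. Thus $\Pr[x(a)\in\Lambda]\le e^{-3n/32}$.

The number of vectors with $\|a\|_1\le2K$ is at most $\binom{2N+2K}{2K}\le[e(1+N/K)]^{2K}$. Its logarithm is at most
\begin{equation*}
\frac{512n}y\,[1+\ln(1+y)+c_1y]\le\frac n{16}
\end{equation*}
if $y_0$ is large. The probability that some coordinate is the same in all $x_u$ is at most $n2^{1-N}$. We can therefore fix the $x_u$ so that no coordinate is constant and
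\begin{equation}\label{Eq:barrier}
K<\|a\|_1\le2K\quad\Longrightarrow\quad x(a)\notin\Lambda .
\end{equation}

Call $v\in\Lambda$ {\em derivable} if $v=x(a)$ with $\|a\|_1\le K$. This $a$ is unique, since otherwise a multiple of the difference of two representations would contradict Eq.~\eqref{Eq:barrier}. Set $\pE_\zeta z^v=\zeta^a$ for derivable $v$, and $\pE_\zeta z^v=0$ otherwise. By Eq.~\eqref{Eq:barrier}, a sum or difference of two derivable vectors that lies in $\Lambda$ is derivable, with representation $a\pm a'$. Having a derivable difference is thus an equivalence relation on the integer points of $[-2\ell,2\ell]^n$, and the matrix $[\pE_\zeta z^{v'-v}]$ is a direct sum of positive rank-one blocks. The same closure property gives (i). Property (ii) is immediate, and (iii) follows from the count above.
\end{proof}

To obtain the core of Sec.~\ref{Sec:Local}, apply Lemma~\ref{Lem:free} with $n_0$ so large that $N>n_0+1$. There are then integers $a_u$, not all even, with $\sum_ua_u=0$ and $\sum_ua_ux_u=0$. Form two lists of equal length, in which $x_u$ appears $1+\max(a_u,0)$ and $1+\max(-a_u,0)$ times, respectively. Let $C_1,\dots,C_R$ be the words $A_x$ read alternately from the two lists. For one party we have $A_{x}A_{x'}=(A_0A_1)^{x'-x}$, so $C_1\cdots C_R=\openone$. Put $\zeta_u=-1$ for one $u$ with $a_u$ odd, and $\zeta_u=1$ for all others. Lemma~\ref{Lem:GHZ} gives a level-$\ell$ correlation with $E(A_{x_u})=\zeta_u$. As $x_u$ occurs $2+|a_u|$ times in all, the signs $\gamma_\alpha=E(C_\alpha)$ multiply to $-1$.

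\section{The facets with no quantum violation}

Throughout this Appendix, $\ell$ and $R$ are fixed and $k\to\infty$. The numbers $k$, $M$ and $m$ are then of the same order.

\subsection{Properties of the random tags}
\label{App:Tags}

Let $S_j=\{i:\epsilon_{ji}\ne0\}$. Let $\omega(a,a')=(aa'^2-a^2a')/2$, which equals $\pm1$ for $(a,a')=(\pm1,\mp1)$ and vanishes on the other pairs from $\{0,\pm1\}$. For a vector of angles $\phi\in\mathbb R^m$, define
\begin{align*}
\Omega_{jj'}&=\sum_i\omega(\epsilon_{ji},\epsilon_{j'i})\,\phi_i,\\
\nu(\phi)^2&=\frac1{M^2}\sum_{j,j'\in G_1}|e^{\ii\Omega_{jj'}}-1|^2 .
\end{align*}
The function $\nu$ is even, subadditive, $2\pi$-periodic in each angle, and at most $\|\phi\|_1$. We write $\|\phi\|$ for the Euclidean norm of the representative of $\phi$ in $[-\pi,\pi]^m$, and we put $r=\lceil\ln^2k\rceil$.

\begin{lemma}\label{Lem:tags}
There is a constant $\nu_0>0$ such that, with probability tending to one, (P1) and the following hold.
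\begin{itemize}
\item[(P2)] The operator norm of $\epsilon$ is at most $8\sqrt m$. In every column, each symbol occurs $(1/3+o(1))M$ times in every group.
\item[(P3)] For every set $F$ of tag parties with $1\le|F|\le6\sqrt m$, the sign $(-1)^{|F\cap S_j|}$ takes each value at least $M/4$ times in every group.
\item[(P4)] We have $\nu(\phi)>\nu_0$ if $\|\phi\|\ge r$. The same is true if $\|\phi\|\ge1$ and $\phi$ has at most $r^2$ nonzero entries.
\end{itemize}
\end{lemma}

\begin{proof}
A column of independent uniform entries meets the two parity conditions with probability $[1+2\cdot3^{-k}+(-3)^{-k}]/4\ge1/4$. To bound the probability of an event that involves $d$ columns, we may thus use independent entries and multiply by $4^d$.

(P1) Fix sets $J_1,\dots,J_4$ representing four classes that do not lie in a ball. Membership of an index $j$ in these sets splits $\{1,2,3,4\}$ into two unordered parts. There are eight possible splits: the trivial one, four of shape $1|3$ and three of shape $2|2$. Splits can be added modulo two. After complementing some of the sets, we may assume that the trivial split is the most frequent. We claim that there are two disjoint pairs of indices whose splits add up to two different $2|2$ splits.

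If two different $2|2$ splits occur, pair each with a trivial one. Suppose that only one occurs, say $12|34$. Since $J_1\ne J_2$ and $J_3\ne J_4$, some index isolates $1$ or $2$, and another isolates $3$ or $4$. Their sum is a second $2|2$ split. Suppose finally that none occurs. Then at least three different $1|3$ splits occur, and one of them occurs twice, since the classes would otherwise lie in a ball. Pair its two occurrences with two of the other $1|3$ splits. This proves the claim.

A column with $+1$ on the first pair, $-1$ on the second and $0$ elsewhere makes the four words $w_J$ different. So does any column that has, among the indices of each split, the same parities of the numbers of $+1$ and of $-1$. For independent entries each split meets this requirement with probability at least $2/9$, and the eight requirements together imply the parity conditions. Each column thus succeeds with probability at least $5^{-8}$, and (P1) fails with probability at most $16^ke^{-3k}$.

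(P2) For fixed unit vectors $u,u'$ and independent entries, Hoeffding's inequality~\cite{hoeffding} gives $\Pr[u^T\epsilon u'>4\sqrt m]\le e^{-8m}$. The norm is at most twice the maximum over two $1/4$-nets, which form at most $9^{k+m}$ pairs, and $4^m9^{k+m}e^{-8m}\to0$. The symbol counts follow from Hoeffding's inequality applied to each column.

(P3) For independent entries the signs are independent, with mean $(-1/3)^{|F|}$. A given $F$ and a given group therefore fail with probability at most $2e^{-M/72}$. The union over $F$ and the conditioning cost only a factor $e^{O(\sqrt m\ln m)}$.

(P4) Take independent entries. We first show that, for absolute constants $c_2>0$ and $0<\nu_0\le1/2$ and any integer $2\le b\le M$,
\begin{equation}\label{Eq:smallball}
\|\phi\|\ge b/4\quad\Longrightarrow\quad\Pr[\nu(\phi)\le2\nu_0]\le e^{-c_2bM}.
\end{equation}

Let $\xi_{jj'}\in\{0,\pm1\}$, $j<j'$, be not all zero. Then $\sum\xi_{jj'}\Omega_{jj'}=\sum_i\phi_iV_i$, where the $V_i$ are independent integers and we may take $|\phi_i|\le\pi$. Pick a pair with $\xi_{jj'}\ne0$ and fix all other entries of column $i$. As a function of $(\epsilon_{ji},\epsilon_{j'i})$,
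\begin{equation*}
V_i(1,-1)-V_i(1,0)-V_i(0,-1)+V_i(0,0)=\pm1 .
\end{equation*}
Two of the nine equally likely phases $e^{\ii\phi_iV_i}$ thus differ by an angle of at least $|\phi_i|/2$. Hence $|\Ex e^{\ii\phi_iV_i}|\le[7+2\cos(\phi_i/4)]/9$, and for an absolute $c_3>0$,
\begin{equation*}
\Big|\Ex\exp\Big(\ii\sum\xi_{jj'}\Omega_{jj'}\Big)\Big|\le e^{-c_3\|\phi\|^2}.
\end{equation*}

For a set $U$ of rows, let $H_U=\sum_{j<j'\in U}(1-\cos\Omega_{jj'})$. Use $e^{-(1-\cos\Omega)}\le(2+\cos\Omega)/3$ and expand the product over pairs as a convex combination of the exponentials above. For $|U|=b$ the term $\xi=0$ has weight $p=(2/3)^{b(b-1)/2}$, so
\begin{equation*}
\Ex e^{-H_U}\le p+(1-p)e^{-c_3b^2/16}\le e^{-c_4b^2}
\end{equation*}
for an absolute $0<c_4\le1$. We now use Hoeffding's blocking argument~\cite{hoeffding}. Choose $\lfloor M/b\rfloor$ disjoint blocks of size $b$ in $G_1$. Their quantities $H_U$ are independent. The average of their sum over all choices of blocks is at most $(b/M)H_{G_1}=bM\nu^2/4$. By convexity,
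\begin{equation*}
\Ex e^{-bM\nu^2/4}\le e^{-c_4b^2\lfloor M/b\rfloor}\le e^{-c_4bM/2}.
\end{equation*}
Markov's inequality gives Eq.~\eqref{Eq:smallball} with $\nu_0^2=c_2=c_4/4$.

Finally, round $\phi\in[-\pi,\pi]^m$ towards zero to a grid of spacing $\nu_0/m$. This changes $\nu(\phi)$ and $\|\phi\|$ by at most $\nu_0$. There are $e^{O(k\ln k)}$ grid points and the conditioning costs $4^m$, so Eq.~\eqref{Eq:smallball} with $b=r$ proves the first part of (P4). There are $e^{O(r^2\ln k)}$ grid points with at most $r^2$ nonzero entries, and for these the conditioning costs $4^{r^2}$. The choice $b=2$ proves the second part.
\end{proof}

\subsection{The quantum bound}
\label{App:Quantum}

Fix tags that satisfy (P1)--(P4), and let $X,Y,Z$ be the Pauli matrices. By the reduction to qubits~\cite{masanes}, we may assume that the observables of tag party $i$ are, each up to a sign, $\cos\theta_i\,Z\pm\sin\theta_i\,X$ with $0\le\theta_i\le\pi/4$. The Bell operator is $\B=\sum_jB_j$, where
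\begin{equation*}
B_j=\sigma_jw_j=e^{-\ii\Phi_j}D_j,\qquad\Phi_j=\sum_i\epsilon_{ji}\theta_iY_i,
\end{equation*}
and $D_j=\pm C_\alpha\prod_{i\in S_j}Z_i$ for $j\in G_\alpha$. Each computational basis state $s$ of the tag qubits defines a {\em sector}, on which $D_j=d_j(s)C_\alpha$ with $d_j(s)=\pm1$. The parity conditions give
\begin{equation}\label{Eq:odd}
\prod_jd_j(s)=-1\qquad\text{for all }s .
\end{equation}
Assume, for a contradiction, that $\bra\psi\B\ket\psi>k-2$ for a unit vector $\psi$.

{\em Step 1: the angles are small.} The errors $e_j=\|(B_j-\openone)\psi\|$ satisfy $\sum_je_j^2<4$, and $\|[(B_jB_{j'})^2-\openone]\psi\|\le2(e_j+e_{j'})$. The mean square of the last norm over $j,j'\in G_1$ is thus at most $64/M$. For such pairs the core cancels, and
\begin{equation*}
(B_jB_{j'})^2=\exp\Big[-4\ii\sum_i\omega(\epsilon_{ji},\epsilon_{j'i})\,\theta_iY_i\Big].
\end{equation*}
These operators are all diagonal in the $Y$ basis. Hence some $\phi$ with $\phi_i=\pm4\theta_i\in[-\pi,\pi]$ has $\nu(\phi)\le8/\sqrt M$.

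Let $Q=\lfloor\nu_0\sqrt M/8\rfloor$. Subadditivity and (P4) give $\|q\phi\|<r$ for $q=1,\dots,Q$. Consider the average over $q$ of the squared distance from $q\phi_i$ to $2\pi\mathbb Z$. If $|\phi_i|\le\pi/Q$, it is at least $Q^2\phi_i^2/3$. Otherwise it is at least $1$, because the squared distance is at least $2-2\cos q\phi_i$ and $\sum_q\cos q\phi_i\le\pi/(2|\phi_i|)\le Q/2$. Separating the two kinds of coordinates gives $\phi=\phi'+\phi''$, where $\phi'$ has at most $r^2$ nonzero entries and $\|\phi''\|\le\sqrt3\,r/Q$.

Let $\epsilon_1$ be the submatrix of $\epsilon$ with rows in $G_1$, and let $|\epsilon_1|$ be its entrywise modulus. The matrix $\Omega$ of $\phi''$ is the antisymmetric part of $\epsilon_1\,\mathrm{diag}(\phi'')\,|\epsilon_1|^T$, so its Frobenius norm is at most $\|\epsilon\|\sqrt M\|\phi''\|$. By (P2), $\nu(\phi'')=O(r/\sqrt k)$, and then also $\nu(\phi')=O(r/\sqrt k)$. The second part of (P4) gives $\|\phi'\|<1$. If $\phi'\ne0$, apply it to $q\phi'$ with $q=\lceil1/\|\phi'\|\rceil$, whose norm lies in $[1,2]$. This yields $\|\phi'\|\le2\nu(\phi')/\nu_0$. With $t_i=\tan\theta_i$, we conclude that
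\begin{equation*}
\tau:=\sum_it_i^2=O(r^2/k)=o(1).
\end{equation*}

{\em Step 2: small angles give no violation.} Put $c_j=\prod_{i\in S_j}\cos\theta_i$. We have $1-c_j=(1/2+o(1))\sum_{i\in S_j}t_i^2$ and $1-c_j\le\tau/2$. By (P2),
\begin{equation*}
\Delta:=\sum_j(1-c_j)=(1/3+o(1))\,k\tau .
\end{equation*}
Expanding the exponentials over sets $F$ of tag parties gives
\begin{equation*}
\B=\sum_Ft_FU_F\B_F,\qquad\B_F=\sum_jc_jD_j\prod_{i\in F}\epsilon_{ji},
\end{equation*}
where $t_F=\prod_{i\in F}t_i$ and $U_F=\prod_{i\in F}(-\ii Y_i)$. The operator $\B_F$ preserves each sector and has norm at most $k$. The unitary $U_F$ flips the bits of $s$ in $F$. For $q>3\sqrt m$ we have $\sum_{|F|=q}t_F\le(m\tau)^{q/2}/q!\le\tau^{q/2}$. The terms with $|F|>3\sqrt m$ therefore have total norm $o(1)\,k\tau$.

Let $\delta=1/100$. Call a sector {\em good} if $d_j(s)$ can be made constant on each group by changing at most $\delta k$ signs. Let $\Pi$ project onto the good sectors, and let $\Pi^\perp=\openone-\Pi$. By (P3), two different good sectors differ in more than $6\sqrt m$ bits. Consequently, the operators $U_F\B_F\Pi$ with $|F|\le3\sqrt m$ have mutually orthogonal ranges, and for $F\ne\emptyset$ these ranges are annihilated by $\Pi$. We bound the three blocks of $\B$ in turn.

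For the good block, consider $\B_\emptyset=\sum_\alpha C_\alpha\sum_{j\in G_\alpha}c_jd_j$ on one sector. If some group contains both signs, its norm is at most $\sum_jc_j-2\min_jc_j\le k-2-\Delta+\tau$. Otherwise $d_j$ has a constant value $\bar d_\alpha$ on each group. Since $M$ is odd, Eqs.~\eqref{Eq:core} and~\eqref{Eq:odd} show that the ordered product of the $\bar d_\alpha C_\alpha$ is $-\openone$. Every unit vector $\psi'$ then obeys $\sum_\alpha\|(\bar d_\alpha C_\alpha-\openone)\psi'\|\ge2$, and the Cauchy-Schwarz inequality gives $\sum_\alpha(\openone-\bar d_\alpha C_\alpha)\succeq2/R$. As $c_j\ge1/2$, it follows that $k-\B_\emptyset\succeq\Delta+M/R\ge\Delta+2$. Combining the two cases with the bound on large $F$, we get
\begin{equation}\label{Eq:good}
\Pi(k-2-\B)\Pi\succeq\tfrac14k\tau\,\Pi .
\end{equation}

On a sector that is not good, $\|\sum_jD_j\|\le k-2\delta k$. Moreover $\sum_j\Phi_j^2\preceq\|\epsilon\|^2\tau$, as is seen in the $Y$ basis. For any unit vector $\psi'$,
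\begin{equation*}
\Big|\bra{\psi'}\B-\sum_jD_j\ket{\psi'}\Big|\le\sum_j\|\Phi_j\psi'\|\le\|\epsilon\|\sqrt{k\tau}=o(k).
\end{equation*}
Therefore
\begin{equation}\label{Eq:bad}
\Pi^\perp(k-2-\B)\Pi^\perp\succeq\delta k\,\Pi^\perp .
\end{equation}

For the off-diagonal block, (P2) and the definition of a good sector give
\begin{equation*}
\|\B_{\{i\}}\Pi\|\le\sum_\alpha\Big|\sum_{j\in G_\alpha}\epsilon_{ji}\Big|+2\delta k+\Delta\le3\delta k .
\end{equation*}
Also $\sum_{|F|\ge2}t_F^2\le\tau^2$. The orthogonality of the ranges now yields
\begin{equation}\label{Eq:cross}
\|\Pi^\perp\B\Pi\|\le k\sqrt{9\delta^2\tau+\tau^2}+o(1)\,k\tau\le4\delta k\sqrt\tau .
\end{equation}

With $a=\|\Pi\psi\|$ and $a'=\|\Pi^\perp\psi\|$, Eqs.~\eqref{Eq:good}--\eqref{Eq:cross} imply
\begin{equation*}
\bra\psi k-2-\B\ket\psi\ge k\big(\tfrac14\tau a^2-8\delta\sqrt\tau\,aa'+\delta a'^2\big).
\end{equation*}
The right-hand side is nonnegative because $\delta\le1/64$. This contradiction completes the proof of Result~\ref{Res:1}.

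\section{The facets with an exponential gap}
\label{App:Lower}

We represent $I=\sum_xI_xE(A_x)$ by the polynomial $P(z)=\sum_xI_xz^x$, which is multi-affine, that is, of degree at most one in each variable. Werner and Wolf~\cite{WW} showed that $\beta_\Loc(I)$ is the maximum of $|P|$ on $\{\pm1\}^n$, and that $\beta_\Q(I)$ is its maximum $\|P\|_\infty$ on $\mathbb T^n$. Throughout, $y=n/\ell^2$ exceeds a large absolute constant.

\subsection{A Bell expression with a large gap}

Let $\rho$ be the supremum of $|\pE P|/\|P\|_\infty$ over nonzero complex multi-affine $P$ and pseudo-expectations of degree $\ell$. We show that $\rho\ge e^{\Omega(y)}$. Take $x_u$ and $\pE_\zeta$ from Lemma~\ref{Lem:free}, with $\zeta$ uniformly random. With $\eta=1/(3y)$, define
\begin{align*}
h_u(z)&=\prod_i\big(1-\eta+\eta z_i^{1-2x_{u,i}}\big),\\
P_\zeta(z)&=\frac1N\sum_u\bar\zeta_u\,z^{x_u}h_u(z).
\end{align*}
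The factor $h_u$ flips each setting of $x_u$ with probability $\eta$, so $P_\zeta$ is multi-affine. Its purpose is to confine the useful quantum strategies to a bounded ball of angles.

With the weights of Eq.~\eqref{Eq:weights}, let $g(z)=\prod_i\sum_tf_tz_i^t$ and $\mathcal N_\zeta=\pE_\zeta|g|^2$. The coefficients of $|g|^2$ lie in $[0,1]$. By (ii) and (iii), $\Ex\mathcal N_\zeta=1$ and $0\le\mathcal N_\zeta\le e^n$. By (i) and (ii),
\begin{equation*}
\Ex\,\pE_\zeta\big[|g|^2P_\zeta\big]=[1-\eta(1-v_\ell)]^n\ge1-\frac{\pi^2}{24}>\frac12 .
\end{equation*}
The functional $\pE_\zeta[|g|^2\,\cdot\,]$ is $\mathcal N_\zeta$ times a pseudo-expectation of degree $\ell$. (If $\mathcal N_\zeta=0$, it vanishes by the Cauchy-Schwarz inequality.) Hence
\begin{equation}\label{Eq:rho}
\rho\;\Ex\big[\mathcal N_\zeta\|P_\zeta\|_\infty\big]\ge\tfrac12 .
\end{equation}

To bound the norm, write $z_i=e^{\ii\theta_i}$ with $|\theta_i|\le\pi$. The $i$th factor of $z^{x_u}h_u$ is $e^{\ii\theta_i/2}$ times
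\begin{equation*}
\cos(\theta_i/2)+\ii\,\xi_{u,i}(1-2\eta)\sin(\theta_i/2),
\end{equation*}
where $\xi_{u,i}=2x_{u,i}-1$. This number has argument $\xi_{u,i}\varphi_i$, for an angle $|\varphi_i|\le|\theta_i|/2$ that does not depend on $u$. Its squared modulus is $1-4\eta(1-\eta)\sin^2(\theta_i/2)\le e^{-8\eta\varphi_i^2/\pi^2}$. Thus
\begin{equation*}
|P_\zeta(z)|\le e^{-4\eta\|\varphi\|_2^2/\pi^2}\,\Big|\frac1N\sum_u\bar\zeta_ue^{\ii\xi_u\cdot\varphi}\Big| .
\end{equation*}
For $\|\varphi\|_2\ge y$ this is at most $e^{-y/8}$.

For $\|\varphi\|_2\le y$ we use the contraction principle (Theorem 4.12 of Ref.~\cite{LT}). It states that, for independent uniform signs $\varepsilon_u$ and 1-Lipschitz real functions $\Psi_u$ vanishing at zero,
\begin{equation*}
\Ex\sup_t\Big|\sum_u\varepsilon_u\Psi_u(t_u)\Big|\le2\,\Ex\sup_t\Big|\sum_u\varepsilon_ut_u\Big|,
\end{equation*}
where $t$ runs over any bounded set. Replace $\zeta_u$ by $\varepsilon_u\zeta_u$, which has the same distribution. Apply the principle to the real and imaginary parts of $\bar\zeta_u(e^{\ii t_u}-1)$, with $t_u=\xi_u\cdot\varphi$. Since $\Ex\|\sum_u\varepsilon_u\xi_u\|_2\le\sqrt{nN}$ and $\Ex|\sum_u\zeta_u|\le\sqrt N$, we find
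\begin{equation*}
\Ex\|P_\zeta\|_\infty\le e^{-y/8}+(4y+1)\sqrt{n/N}.
\end{equation*}

Changing one $\zeta_u$ changes $\|P_\zeta\|_\infty$ by at most $2/N$. Jensen's inequality for the density $\mathcal N_\zeta$, followed by the bounded differences estimate~\cite{mcdiarmid}, gives for any $t>0$
\begin{align*}
\Ex\big[\mathcal N_\zeta\|P_\zeta\|_\infty\big]&\le\frac1t\ln\Ex\big[\mathcal N_\zeta e^{t\|P_\zeta\|_\infty}\big]\\
&\le\frac nt+\Ex\|P_\zeta\|_\infty+\frac t{2N}.
\end{align*}
For $t=\sqrt{2nN}$ this is at most $e^{-y/8}+(4y+3)e^{-c_1y/2}$. Equation~\eqref{Eq:rho} then shows that $\rho>2e^{c_5y}$ for an absolute $c_5>0$.

Any $P$ can be written as $P_1+\ii P_2$, where $P_1$ and $P_2$ have real coefficients and sup norms at most $\|P\|_\infty$. One of them retains half of $|\pE P|$. After normalising it, Lemma~\ref{Lem:GHZ} provides a full-correlator expression with
\begin{equation}\label{Eq:nonfacet}
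\beta_\Loc\le\beta_\Q=1,\qquad\beta_{\AQ_\ell}\ge e^{c_5y}.
\end{equation}

\subsection{Rounding to a facet}

Reserve $m=\lceil\log_2(n\ln n)\rceil+1$ parties for the Mermin-Ardehali-Belinskii-Klyshko expression~\cite{mabk}. Its local value is $1$ and its quantum value is $\mu=2^{(m-1)/2}=\Theta(\sqrt{n\ln n})$. Multiply it by the expression of Eq.~\eqref{Eq:nonfacet} on the other $n-m\ge n/2$ parties. The product polynomial $P$ satisfies $|P|\le1$ on $\{\pm1\}^n$ and $\|P\|_\infty=\mu$. A product correlation $\vec p\in\AQ_\ell$, with moments $L$, gives it a value of at least $\mu e^{c_5y/2}$.

For $s\in\{\pm1\}^n$ let $e_s(z)=\prod_i(1+s_iz_i)/2$. Then $P=\sum_sP(s)e_s$, and $\sum_s|e_s(z)|^2=1$ on the torus. Choose independent signs $\sigma(s)$ with means $P(s)$, and let $I$ be the expression with polynomial $P'=\sum_s\sigma(s)e_s$. The inequality $I\le1$ belongs to the family of Refs.~\cite{WW,ZB}.

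Its quantum value is controlled by the Salem-Zygmund argument, which Pitowsky~\cite{pitowsky} applied to unbiased signs. For each $z$, Hoeffding's inequality gives $\Pr[|P'(z)-P(z)|>t]\le4e^{-t^2/4}$. Each angular derivative of a multi-affine polynomial is bounded by its sup norm. That norm is therefore at most twice the maximum over a regular grid of $(7n)^n$ points. With probability at least $3/4$, we thus have $\|P'-P\|_\infty=O(\sqrt{n\ln n})$.

The value on $\vec p$ is $\sum_s\sigma(s)L(\hat e_s)$, where $\hat e_s=\prod_i(A_0^{(i)}+s_iA_1^{(i)})/2$. By Eq.~\eqref{Eq:chi}, its variance is at most
\begin{equation*}
\sum_sL(\hat e_s)^2\le\sum_sL(\hat e_s^2)=1 .
\end{equation*}
With probability at least $3/4$, it lies within $2$ of its mean. Fix signs for which both events occur. If necessary, reverse one sign so that $\prod_s\sigma(s)=-1$. This changes each of the two values by at most $2$. We now have $\beta_\Q(I)=O(\mu)$ and $I(\vec p)\ge\mu e^{c_5y/2}-4$, which gives Eq.~\eqref{Eq:lower} for suitable $c$ and $C$.

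It remains to check that $I\le1$ is a facet of $\Loc$ itself, with all marginals included. Write a deterministic strategy as $A_0^{(i)}=a_i$ and $A_1^{(i)}=a_is_i$, so that $I=a_1\cdots a_n\,\sigma(s)$. Any Bell expression takes the form
\begin{equation*}
I'=\sum_{S\subseteq[n]}I'_S(s)\prod_{i\in S}a_i,
\end{equation*}
where $I'_S$ depends only on the $s_i$ with $i\in S$. It vanishes wherever $I=1$ exactly when $I'=-II'$, that is, when $I'_{S^c}=-\sigma I'_S$ for all $S$.

Let $S\ne\emptyset,[n]$. The equal functions $|I'_S|$ and $|I'_{S^c}|$ depend on disjoint sets of variables, so they are constant. If they were nonzero, $\sigma$ would be a product of two sign functions on disjoint nonempty sets of variables, and we would have $\prod_s\sigma(s)=1$. They must therefore vanish. Hence $I'$ is a multiple of $1-I$, and $I\le1$ defines a facet. This completes the proof of Result~\ref{Res:2}.

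\begin{thebibliography}{99}
\bibitem{bell} J. S. Bell, Physics {\bf 1}, 195 (1964).
\bibitem{PR} S. Popescu and D. Rohrlich, Found. Phys. {\bf 24}, 379 (1994).
\bibitem{aq} M. Navascu\'es, Y. Guryanova, M. J. Hoban, and A. Ac\'in, Nat. Commun. {\bf 6}, 6288 (2015).
\bibitem{LO} T. Fritz {\em et al.}, Nat. Commun. {\bf 4}, 2263 (2013).
\bibitem{moroder} T. Moroder, J.-D. Bancal, Y.-C. Liang, M. Hofmann, and O. G\"uhne, Phys. Rev. Lett. {\bf 111}, 030501 (2013).
\bibitem{npa} M. Navascu\'es, S. Pironio, and A. Ac\'in, Phys. Rev. Lett. {\bf 98}, 010401 (2007); New J. Phys. {\bf 10}, 073013 (2008).
\bibitem{chaturvedi} A. Chaturvedi, arXiv:2607.14569.
\bibitem{pakhunov} A. Pakhunov, arXiv:2607.13762.
\bibitem{gazi} R. Gazi, B. Chatterjee, J. Karmakar, R. K. Patra, M. Banik, and A. Das Bhowmik, arXiv:2610.41448.
\bibitem{dasbhowmik} A. Das Bhowmik and M. Banik, arXiv:2610.41444.
\bibitem{CP} A. Chaturvedi and M. Paw{\l}owski, arXiv:2611.21371.
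\bibitem{VSL} J. Vallins, A. B. Sainz, and Y.-C. Liang, Phys. Rev. A {\bf 95}, 022111 (2017); arXiv:1608.05641.
\bibitem{LXC} S. L\'opez-Rosa, Z.-P. Xu, and A. Cabello, arXiv:1611.01699.
\bibitem{sliwa} C. \'Sliwa, Phys. Lett. A {\bf 317}, 165 (2003).
\bibitem{gyni} M. L. Almeida {\em et al.}, Phys. Rev. Lett. {\bf 104}, 230404 (2010).
\bibitem{upb} R. Augusiak {\em et al.}, arXiv:1112.3238.
\bibitem{ramanathan} R. Ramanathan, arXiv:2004.07673.
\bibitem{masanes} Ll. Masanes, arXiv:quant-ph/0512100.
\bibitem{BG} F. Barahona and M. Gr\"otschel, J. Combin. Theory Ser. B {\bf 40}, 40 (1986).
\bibitem{BR} F. Bach and A. Rudi, arXiv:2211.04889.
\bibitem{grigoriev} D. Grigoriev, Theor. Comput. Sci. {\bf 259}, 613 (2001).
\bibitem{schoenebeck} G. Schoenebeck, in {\em Proceedings of FOCS 2008}, p.~593.
\bibitem{BHKN} A. Bene Watts, A. W. Harrow, G. Kanwar, and A. Natarajan, arXiv:1801.00821.
\bibitem{hoeffding} W. Hoeffding, J. Am. Stat. Assoc. {\bf 58}, 13 (1963).
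\bibitem{WW} R. F. Werner and M. M. Wolf, Phys. Rev. A {\bf 64}, 032112 (2001).
\bibitem{LT} M. Ledoux and M. Talagrand, {\em Probability in Banach Spaces} (Springer, 1991).
\bibitem{mcdiarmid} C. McDiarmid, in {\em Surveys in Combinatorics} (Cambridge University Press, 1989), p.~148.
\bibitem{mabk} N. D. Mermin, Phys. Rev. Lett. {\bf 65}, 1838 (1990); M. Ardehali, Phys. Rev. A {\bf 46}, 5375 (1992); A. V. Belinskii and D. N. Klyshko, Phys. Usp. {\bf 36}, 653 (1993).
\bibitem{ZB} M. \.Zukowski and \v{C}. Brukner, Phys. Rev. Lett. {\bf 88}, 210401 (2002).
\bibitem{pitowsky} I. Pitowsky, arXiv:quant-ph/0202053.
\end{thebibliography}

\end{document}
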